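\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{\textbf{Rigidity of the Chaos/Order Interface\\ via the Transfer Matrix}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Shlosman and Vignaud on the rigidity
of the interface between the ordered and the chaotic phase of a 3D discrete
non-linear sigma-model. We use Reflection Positivity in the horizontal
directions and the transfer matrix in the vertical one. One lower bound on the
partition function then reduces the Peierls estimate to counting bonds in a
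single cube.

The proof covers all temperatures, all even widths $N$, and all heights up to
$e^{N}$.
\end{abstract}

\section{Introduction}

In 1972 R. Dobrushin \cite{D72} proved that at low temperature the surface
between the two phases of the 3D Ising model is rigid: it is one flat ceiling,
perturbed by rare walls. His argument needs a detailed control of the pure
phases, and so do its extensions to other discrete models \cite{HKZ,CK,GG}.

Such a control is hard to get for the non-linear sigma-models of van Enter and
Shlosman \cite{ES}, where order and chaos coexist at the transition
temperature. The same goes for their $\mathbb{Z}_{q}$-versions with a
flat-bottomed potential well, whose ground states are infinitely degenerate.
For the simplest of these versions, Shlosman and Vignaud \cite{SV} nevertheless
proved that the chaos/order interface is rigid. They made the box periodic in
the horizontal directions only, and used Reflection Positivity (RP) in the
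vertical planes. This restricted RP has recently been developed by Adhikari,
Gheissari and Peled \cite{AGP} for sloped height functions with convex
interactions. For the theorem of \cite{SV} we know of no proof besides the
original one.

That proof is long for the following reason. The chessboard estimate spreads a
defect into a horizontal sheet, and in \cite{SV} each sheet is compared with
the other fillings of its own slab. A flat sheet between order and chaos
cannot be improved in this way. So the defects have to be classified, and the
flat ones have to be paired and glued together by rotating and reversing a
part of the box. The sheets, which can be of any thickness, are then estimated
separately for each kind of boundary condition and in two ranges of
temperature.

\textbf{Our main observation} is that this comparison can be avoided. Let
$\lambda$ be the largest eigenvalue of the vertical transfer matrix. We show
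that the partition function is at least $\lambda^{L}$ times the weight of one
flat interface, up to a factor $\mathrm{const}^{N^{2}}$ which does not depend
on $q$, on the temperature, or on the height $L$. This follows from the
chessboard estimate, applied to the Perron--Frobenius eigenvector. After that
the layers can be estimated one at a time, by operator norms. The
unconstrained layers cancel against $\lambda^{L}$, whatever happens in them,
and the price of a constrained layer is read off from one cube.

Several ingredients are borrowed. From \cite{SV} we take the restricted RP,
the signs of defects, the fixing of spin increments on ordered bonds, and the
use of symmetry to pass from a density to a given point. Walls and ceilings
come from \cite{D72}, and chessboard estimates from \cite{FL,FILS}; their
kinship with transfer matrices is classical. The balance of energy and entropy
in a periodic pattern goes back to Koteck\'{y} and Shlosman \cite{KS}. No
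result of \cite{SV} is used.

The paper is organized as follows. Section 2 defines the model and states the
main theorem and a Peierls estimate. Section 3 proves this estimate, except for
a count of bonds, which is done in Section 4. Section 5 derives the main
theorem.

\section{The Main Result}

Let $N$ be even, let $L\geq1$, and let
$\mathbb{T}_{N}=(\mathbb{R}/N\mathbb{Z})^{2}$. The box
$\Lambda_{N,L}=\mathbb{T}_{N}\times[0,L+1]$ is divided into sites, bonds,
plaquettes and unit cubes, which we regard as closed sets. The sites carry
spins $\sigma_{i}\in\mathbb{Z}_{q}$, with the Hamiltonian
\[
H(\sigma)=-\sum_{i\sim j}\mathbb{I}_{|\sigma_{i}-\sigma_{j}|\leq1},
\]
where the sum is over bonds and $|\cdot|$ is the distance to $0$ in
$\mathbb{Z}_{q}$. On the top plane $z=L+1$ all spins are equal to a fixed
$s\in\mathbb{Z}_{q}$. On the bottom plane the spin at $(x,y,0)$ is $0$,
$[q/4]$, $[q/2]$ or $[3q/4]$, according as $(x,y)$ is $(0,0)$, $(0,1)$,
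$(1,1)$ or $(1,0)$ modulo $2$. We write $\mu=\mu_{N,L}^{\beta,q}$ for the Gibbs
measure with this boundary condition, at inverse temperature $\beta\geq0$.

\emph{Layer} $j$ consists of the cubes between the planes $z=j$ and $z=j+1$. A
\emph{column} consists of the cubes over one plaquette of $\mathbb{T}_{N}$,
called its base.

\begin{definition}[Pure and frustrated cubes]
A bond $i\sim j$ is ordered if $|\sigma_{i}-\sigma_{j}|\leq1$, and disordered
if not. A plaquette or a cube is ordered (disordered) if all its bonds are. In
both cases it is pure; otherwise it is frustrated. Disordered cubes are also
called chaotic.
\end{definition}

We add a layer $-1$ of chaotic cubes and a layer $L+1$ of ordered ones, in
agreement with the boundary condition. A set \emph{separates} if it meets
every path from the bottom plane to the top plane.

\begin{definition}[Interface, \cite{SV}]
Split the frustrated cubes into components, joining two cubes when they share
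a bond, and let $I$ be the union of the components which separate. Consider
the plaquettes shared by a cube of $I$ and a chaotic cube; they form the
boundary of the disordered phase. The interface $B=B(\sigma)$ is the union of
the separating connected components of this boundary.
\end{definition}

We will use only two properties of $B$.

\begin{itemize}
\item[(B1)] Every plaquette of $B$ lies between a chaotic and a frustrated cube.

\item[(B2)] $B$ is not empty, and each of its components has a horizontal
plaquette in every column.
\end{itemize}

Only $B\neq\emptyset$ needs a proof. Consider all the plaquettes between a
chaotic and a non-chaotic cube, joined through bonds. They cross a given column
an odd number of times, hence so does one of their components, $S$. Colour each
cube by the parity of the number of horizontal plaquettes of $S$ under it.
Every bond lies in an even number of plaquettes of $S$, so the colour changes
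exactly across $S$. Layer $-1$ is even and layer $L+1$ is odd, so $S$
separates. The frustrated cubes along $S$ therefore belong to $I$, and
$S\subset B$.

A point $M\in\mathbb{T}_{N}$ is \emph{regular} if exactly one point of $B$ lies
over it. We then denote the height of that point by $h(M)$, and for other $M$
we put $h(M)=\infty$. The \emph{rigidity set} $R(\sigma)$ is a connected
component of the set of regular points with the largest area, $|R(\sigma)|$.

\begin{theorem}\label{T}
There are a number $q_{0}$ and a function $a(q)>0$, vanishing as
$q\rightarrow\infty$, such that the following holds for even $N$, uniformly in
$\beta\geq0$, in $s$ and in $L\leq e^{N}$.

\begin{itemize}
\item \textbf{Rigidity.} For every $q>q_{0}$, as $N\rightarrow\infty$,
\[
\mu\left\{ B\text{ is connected and }\frac{|R(\sigma)|}{N^{2}}>1-a(q)\right\}
\rightarrow1.
\]

\item \textbf{Long-range order.} As $q\rightarrow\infty$, uniformly in $N$ and
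in $M^{\prime},M^{\prime\prime}\in\mathbb{T}_{N}$,
\[
\mu\left\{ h(M^{\prime})=h(M^{\prime\prime})<\infty\right\} \rightarrow1.
\]
\end{itemize}
\end{theorem}

For $L\leq\exp\{N^{2/3}\}$ this is the main theorem of \cite{SV}. We will
deduce it from a Peierls estimate for the following objects.

\begin{definition}[Defects]
A cube is \emph{solid} if both its horizontal faces are ordered. A cube which
is neither solid nor chaotic is \emph{defective}. A \emph{defect} is a maximal
run of consecutive defective cubes in a column. Put $\chi=0$ on chaotic cubes
and $\chi=1$ on solid ones. The \emph{sign} of a defect is the value of $\chi$
just above it minus the value just below it.
\end{definition}

Defective cubes are frustrated. A solid and a chaotic cube never share a face,
so in every column the signs of the defects add up to $1$. Thus the boundary
condition forces one defective cube into each column. The estimate says that
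anything more is expensive.

\begin{definition}[Thick sets]
A set $D$ of cubes is \emph{thick} in $\sigma$ if, in every column it meets, it
has at least two cubes and is a union of defects, at least one of which has
sign $+1$.
\end{definition}

\begin{theorem}[Peierls estimate]\label{P}
Let $\varepsilon=4^{42}q^{-1/192}$, with $q$ large enough. For all even
$N\geq4$, all $\beta$ and $L$, and every set $D$ of cubes,
\[
\mu\left( D\text{ is thick}\right) \leq\varepsilon^{|D|}.
\]
\end{theorem}

From now on $q$ is larger than a suitable absolute constant.

\section{Proof of Theorem \ref{P}}

\subsection{Reflection positivity and patterns}

We use the reflections $\theta$ of the form $x\mapsto2k-x$ or $y\mapsto2k-y$,
with $k\in\mathbb{Z}$. The fixed planes of $\theta$ cut the box into two closed
halves. A measure is RP if, for every such $\theta$, it is $\theta$-invariant
and $\mathbb{E}[f\cdot\theta f]\geq0$ for all real functions $f$ of the spins
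in one half. A nearest-neighbour Gibbs measure which is invariant under these
reflections is RP: given the spins in the fixed planes, the two halves are
independent and have mirror-image laws. The reflections preserve the parities
of $x$ and $y$, hence the boundary condition, and so $\mu$ is RP.

Reduction of $x$ and $y$ modulo $2$ identifies the sites of any two columns.
So it makes sense to say that the same event occurs in different columns.

\begin{lemma}[Chessboard estimate, \cite{FL,FILS}]\label{CB}
Let $\mathbb{P}$ be RP, and for each column $c$ let $A_{c}$ be an event
determined by the spins of $c$. Then
\[
\mathbb{P}\Big(\bigcap_{c}A_{c}\Big)\leq\prod_{c}\mathbb{P}\left( A_{c}\text{
occurs in every column}\right) ^{1/N^{2}}.
\]
\end{lemma}

\begin{proof}
We recall the standard argument (see also \cite{B}), to show that it needs no
invariance under unit shifts. By approximation, we can replace the indicators
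by strictly positive functions. Scale each function so that the product of its
copies in all the columns has mean $1$. Among all the ways to put one of these
functions into each column, repetitions allowed, take one maximizing the mean
of the product. By RP and the Cauchy--Schwarz inequality, it remains a
maximizer if either half is replaced by the mirror image of the other. In this
way a rectangle of columns carrying the same function can be doubled until it
fills the torus. So the maximum is $1$.
\end{proof}

In the same way we identify every cube with $Q=\{0,1\}^{3}$. The
\emph{pattern} of a cube records which bonds of $Q$ are ordered, together with
the increment $0$ or $\pm1$ of the spin along each of them. There are at most
$4^{12}$ patterns. We also view a pattern $p$ as the graph on $Q$ formed by its
ordered bonds, and we denote their number by $b(p)$.

If a connected component $C$ of $p$ lies in a horizontal face, let
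$r(C)\in\{0,1,2\}$ be the number of directions of its bonds. Let $k^{+}(p)$ be
the sum of $(2/N)^{r(C)}$ over the components lying in the top face, isolated
vertices included. Let $k^{-}(p)$ be the same sum for the bottom face. We put
\[
w(p)=24-2b(p)-3k^{+}(p)-3k^{-}(p),\qquad w_{0}(p)=12-2b(p)-3k^{+}(p).
\]
The \emph{cost} of a cube with pattern $p$ is $w_{0}(p)$ in layer $0$, and
$w(p)$ in the layers $1,\dots,L$. For example, a cube of a flat interface has
an ordered top face and no other ordered bonds, and then $w=4-12/N^{2}$. The
next lemma is proved in Section 4.

\begin{lemma}\label{cost}
(i) Pure cubes cost $0$, and frustrated cubes cost at least $1$.

(ii) If $N\geq4$ and a thick set has $n>0$ cubes in some column, then their
total cost is at least $4+n/8$.
\end{lemma}

\subsection{Estimating one layer}

Put $v=e^{\beta}$ and $u=\max\{v,q^{1/3}\}$. Let $\eta,\eta^{\prime}$ be spin
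configurations on two consecutive horizontal planes. Let $E(\eta)$ be the
number of ordered bonds of $\eta$, and $V(\eta,\eta^{\prime})$ the number of
ordered bonds between the two planes. The transfer matrix is
\[
T(\eta,\eta^{\prime})=v^{E(\eta)/2+V(\eta,\eta^{\prime})+E(\eta^{\prime})/2}.
\]
If $\eta_{j}$ is the restriction of $\sigma$ to the plane $z=j$, so that
$\eta_{0}$ and $\eta_{L+1}$ are fixed, then
\[
\mu(\sigma)=\frac{1}{Z}\prod_{j=0}^{L}T(\eta_{j},\eta_{j+1}),\qquad
Z=T^{L+1}(\eta_{0},\eta_{L+1}).
\]
All norms below are Euclidean norms or the corresponding operator norms. The
matrix $T$ is symmetric, with positive entries. By the Perron--Frobenius
theorem, $\lambda=\Vert T\Vert$ is a simple eigenvalue, with a positive unit
eigenvector $\psi$, and all other eigenvalues are smaller in modulus. Since
$T$ commutes with the \emph{rotations} $\eta\mapsto\eta+\mathrm{const}$, the
vector $\psi$ is rotation-invariant. In particular $\sqrt{q}\,\psi\leq1$.

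Two unit vectors will represent chaos and order. Let $\varphi_{d}$ be the
normalized constant function, and $\varphi_{o}$ the normalized indicator of the
set of the $q$ constant configurations. Put $\lambda_{d}=q^{N^{2}}$ and
$\lambda_{o}=v^{3N^{2}}$. Then, entry by entry,
\begin{equation}
T\varphi_{\ast}\geq\lambda_{\ast}\varphi_{\ast},\qquad\ast\in\{d,o\},
\label{sub}
\end{equation}
and so $\lambda\geq\max\{\lambda_{d},\lambda_{o}\}=u^{3N^{2}}$.

Let $T_{p}(\eta,\eta^{\prime})$ be equal to $T(\eta,\eta^{\prime})$ if all the
cubes between $\eta$ (below) and $\eta^{\prime}$ (above) have the pattern $p$,
and to $0$ otherwise.

\begin{lemma}\label{norm}
For every pattern $p$ and every $\eta$,
\begin{align*}
\Vert T_{p}\Vert & \leq(v/u)^{b(p)N^{2}/4}\,\lambda\,u^{-w(p)N^{2}/8},\\
\Vert T_{p}(\eta,\cdot)\Vert & \leq(v/u)^{b(p)N^{2}/4}\,u^{(12-w_{0}(p))N^{2}/8}.
\end{align*}
\end{lemma}

\begin{proof}
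A vertical bond of $Q$ has $N^{2}/4$ copies in the layer. A horizontal one has
$N^{2}/2$ copies, each counted with weight $1/2$. So all the non-zero entries
of $T_{p}$ are equal to $v^{bN^{2}/4}$.

The pattern fixes the increments along the ordered bonds. Hence, given $\eta$,
there is at most one free spin for each component of the ordered bonds of the
layer which lies in the upper plane. These come from the components $C$ of $p$
in the top face, and each $C$ produces $N^{2}/4$ points, $N/2$ lines or one
grid, according as $r(C)=0$, $1$ or $2$. So a row of $T_{p}$ has at most
$q^{k^{+}N^{2}/4}$ non-zero entries. Similarly, a row of its transpose has at
most $q^{k^{-}N^{2}/4}$. By the Cauchy--Schwarz inequality (Schur's test),
\[
\Vert T_{p}\Vert\leq\big(v^{2b}q^{k^{+}+k^{-}}\big)^{N^{2}/8},\qquad
\Vert T_{p}(\eta,\cdot)\Vert\leq\big(v^{2b}q^{k^{+}}\big)^{N^{2}/8}.
\]
It remains to use $q\leq u^{3}$ and $u^{3N^{2}}\leq\lambda$.
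\end{proof}

\subsection{Estimating the partition function}

\begin{proposition}\label{lower}
For all even $N$ and all $\beta$ and $L$,
\[
Z\geq4^{-48N^{2}}\,v^{N^{2}}\lambda^{L}.
\]
\end{proposition}

\begin{proof}
Put $\rho=4^{-12N^{2}}$. We first show that for at least one $\ast\in\{d,o\}$
\begin{equation}
\lambda_{\ast}\geq\rho\lambda\quad\text{ and }\quad
\langle\varphi_{\ast},\psi\rangle\geq\rho. \label{overlap}
\end{equation}
Consider the probability measure
$\nu(\eta,\eta^{\prime})=\psi(\eta)T(\eta,\eta^{\prime})\psi(\eta^{\prime})/\lambda$
on one layer. It is the limit, as $m\rightarrow\infty$, of the law of
$(\xi_{0},\xi_{1})$ under the nearest-neighbour weights
$\prod_{j=-m}^{m}T(\xi_{j},\xi_{j+1})$ with free ends. Hence it is RP. In a
given cube some pattern $p$ has $\nu$-probability at least $4^{-12}$. By Lemma
\ref{CB} it fills the whole layer with probability at least $\rho$, that is,
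\[
\langle\psi,T_{p}\psi\rangle\geq\rho\lambda.
\]
This $p$ is pure. Otherwise Lemmas \ref{cost}(i) and \ref{norm} would give
$\Vert T_{p}\Vert\leq\lambda q^{-N^{2}/24}<\rho\lambda$.

If $p$ is chaotic, the entries of $T_{p}$ are at most $1$. So
$\rho\lambda\leq\lambda_{d}\langle\varphi_{d},\psi\rangle^{2}$, which implies
(\ref{overlap}), since $\lambda_{d}\leq\lambda$ and
$\langle\varphi_{d},\psi\rangle\leq1$.

If $p$ is ordered, then $T_{p}$ has $q$ non-zero entries. They are equal to
$\lambda_{o}$ and sit at the rotations of one pair $(\eta,\eta^{\prime})$. The
configuration $\eta$ repeats the four values of one ordered plaquette. Any two
of these differ by at most $2$, so all of them are within $1$ of some constant
configuration $\xi$. Therefore
$\lambda\psi(\xi)\geq T(\xi,\eta)\psi(\eta)=\lambda_{o}\psi(\eta)$. As
$\sqrt{q}\,\psi\leq1$ and $\sqrt{q}\,\psi(\xi)=\langle\varphi_{o},\psi\rangle$,
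we get
\[
\rho\lambda\leq q\lambda_{o}\psi(\eta)\psi(\eta^{\prime})\leq\lambda_{o}
\sqrt{q}\,\psi(\eta)\leq\min\left\{ \lambda_{o},\ \lambda\langle\varphi_{o},
\psi\rangle\right\} ,
\]
which is again (\ref{overlap}).

Next, for both values of $\ast$,
\begin{equation}
Z\geq v^{N^{2}}\lambda_{\ast}\langle\varphi_{\ast},T^{L-1}\varphi_{\ast}\rangle.
\label{ends}
\end{equation}
For $\ast=d$ this follows from $T(\eta_{0},\cdot)\geq1$ and
$T(\cdot,\eta_{L+1})\geq v^{N^{2}}$. For $\ast=o$ we keep in $Z$ only the terms
with $\eta_{1}$ constant and $\eta_{L}\equiv s$. They have
$T(\eta_{0},\eta_{1})\geq v^{N^{2}}$ and $T(\eta_{L},\eta_{L+1})=\lambda_{o}$.
By rotation invariance, the sum of $T^{L-1}(\eta_{1},\eta_{L})$ over the
constant $\eta_{1}$ is $\langle\varphi_{o},T^{L-1}\varphi_{o}\rangle$.

Finally, for even $m$ the spectral theorem gives
$\langle\varphi_{\ast},T^{m}\varphi_{\ast}\rangle\geq\lambda^{m}
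\langle\varphi_{\ast},\psi\rangle^{2}$. For odd $m$ we first apply (\ref{sub})
once, and get the same bound with an extra factor $\lambda_{\ast}/\lambda$. So
(\ref{overlap}) and (\ref{ends}) give $Z\geq\rho^{4}v^{N^{2}}\lambda^{L}$.
\end{proof}

\subsection{Applying the chessboard estimate}

Prescribe patterns $p_{j}$ for some of the layers $j\in\{0,\dots,L\}$,
including layer $0$. Assume that one of them has at least four ordered bonds,
and let $\mathbf{w}$ be their total cost. Let $A$ be the event that each of
these layers is filled by its pattern. Put $M_{j}=T_{p_{j}}$ for the prescribed
layers and $M_{j}=T$ for the others. By Lemma \ref{norm}, and since $v\leq u$,
\begin{align}
Z\mu(A) & =(M_{0}M_{1}\cdots M_{L})(\eta_{0},\eta_{L+1})\nonumber\\
& \leq\Vert M_{0}(\eta_{0},\cdot)\Vert\prod_{j=1}^{L}\Vert M_{j}\Vert
\leq(v/u)^{N^{2}}\lambda^{L}u^{(12-\mathbf{w})N^{2}/8}. \label{product}
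\end{align}
Proposition \ref{lower} now yields
\begin{equation}
\mu(A)^{1/N^{2}}\leq4^{48}\,u^{-(\mathbf{w}-4)/8}. \label{sheet}
\end{equation}

Let $D$ be a set which is thick in some configuration. It meets at most
$|D|/2$ columns. Fix the patterns of its cubes, and of the cubes of layer $0$
in these columns. There are at most $4^{18|D|}$ choices, and we keep those
which occur in a configuration where $D$ is thick.

Consider a column with $n>0$ cubes of $D$. The highest cube of a defect of
sign $+1$ has an ordered top face, so (\ref{sheet}) applies. By Lemma
\ref{cost}, $\mathbf{w}-4\geq n/8$. The right side of (\ref{sheet}) is thus at
most $4^{48}q^{-n/192}\leq(4^{24}q^{-1/192})^{n}$. By Lemma \ref{CB}, each
choice of patterns has probability at most $(4^{24}q^{-1/192})^{|D|}$. Summing
over the choices proves Theorem \ref{P}. $\blacksquare$

\section{Combinatorial estimates: Proof of Lemma \ref{cost}}

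For a connected subgraph $C$ of $Q$ with $|C|$ vertices and $b(C)$ bonds, put
$d(C)=3|C|-2b(C)$. This is the number of ends of missing bonds at the vertices
of $C$. If $C$ lies in a horizontal face, there are five possibilities:
\[
\begin{array}{c|ccccc}
b(C) & 0 & 1 & 2 & 3 & 4\\\hline
d(C) & 3 & 4 & 5 & 6 & 4\\
r(C) & 0 & 1 & 2 & 2 & 2
\end{array}
\]

\subsection{Bulk cubes}

The cost $w(p)$ is a sum over the components $C$ of $p$. A component lying in a
horizontal face contributes $d(C)-3(2/N)^{r(C)}$. This is $0$ for an isolated
vertex. Otherwise it is at least $1$, and at least $5/2$ if $N\geq4$. Any other
component contributes $d(C)$. If $C$ misses a vertex, then $d(C)\geq3$, since
it takes three bonds to disconnect $Q$. If not, $d(C)$ is twice the number of
disordered bonds. This proves (i) for $w$. It also shows that for $N\geq4$ and
frustrated $p$
\begin{equation}
w(p)\geq2,\quad\text{and}\quad w(p)\geq5/2\ \text{ if at least two bonds are
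disordered.} \label{bulk}
\end{equation}

Suppose that $p$ is defective and both its horizontal faces are pure. One of
them is then disordered. So a component which is not a vertex is a single
vertical bond, or the ordered face with $i\geq1$ vertical bonds attached, or
the ordered face alone. These contribute $4$, $4+i$ and $4-12/N^{2}$. Hence for
such $p$ and $N\geq4$
\begin{equation}
w(p)\geq13/4. \label{purefaces}
\end{equation}

\subsection{Boundary cubes}

Let $p$ occur in layer $0$. Its bottom face is disordered. Let $C$ now run over
the components of the restriction of $p$ to the top face. At most one ordered
vertical bond is attached to each $C$. Indeed, otherwise two of the four bottom
spins would differ by at most $5<[q/4]$. So $w_{0}(p)$ is a sum in which $C$
contributes $d(C)-2$ if it has such a bond, and $d(C)-3(2/N)^{r(C)}$ if not.

By the table, a vertex with no ordered bonds contributes $0$, and any other $C$
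at least $1$. This proves (i) for $w_{0}$. For $N\geq4$, a component with
$1\leq b(C)\leq3$ contributes at least $d(C)-2=b(C)+1$. Therefore
\begin{equation}
w_{0}(p)\geq m+1\ \text{ if the top face has }m\in\{1,2,3\}\text{ ordered
bonds.} \label{bottom}
\end{equation}

\subsection{Columns: Proof of (ii)}

If $n\geq3$, then by (i) and (\ref{bulk}) the total cost is at least
$1+2(n-1)\geq4+n/8$. For $n=2$ we need the bound $17/4$.

If all the horizontal faces of the two cubes are pure, the lower cube costs at
least $1$, and the upper one at least $13/4$, by (\ref{purefaces}).

Otherwise one of these faces is frustrated. The cubes on its two sides belong
to one defect, so they are our two cubes, and this defect has sign $+1$. Thus
the lower cube has a disordered bottom face. If it is not in layer $0$, the
total cost is at least $5/2+2$, by (\ref{bulk}). If it is in layer $0$, let $m$
be the number of ordered bonds of the common face. Then (\ref{bottom}) and
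(\ref{bulk}) give $3+2$ for $m\geq2$, and $2+5/2$ for $m=1$. $\blacksquare$

\section{Proof of the Main Theorem \ref{T}}

Until the last paragraph of this section we assume that $N\geq4$. Two cubes, or
two columns, \emph{touch} if they have a common point, and connectedness now
refers to this relation. Two columns are \emph{adjacent} if their bases share a
bond. We recall that a given cube belongs to at most $26^{2n}$ connected sets
of $n$ cubes, as one sees by walking around a spanning tree.

If $A$ is a union of defects, its \emph{charge} in a column is the sum of the
signs of its defects there.

\begin{lemma}\label{charge}
Let $c,c^{\prime}$ be adjacent columns. Let $A$ be a set of defective cubes of
$c\cup c^{\prime}$ which touches no other defective cube of $c\cup c^{\prime}$.
Then $A$ has the same charge in $c$ and in $c^{\prime}$.
\end{lemma}

\begin{proof}
Mark the layers in which $c\cup c^{\prime}$ has a defective cube, and consider
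a maximal run of marked layers. Its defective cubes in $c\cup c^{\prime}$ are
connected, so $A$ contains all or none of them. The two cubes just below the
run share a face, so they have the same value of $\chi$. So do the two cubes
just above it. In both columns, the signs within the run add up to the
difference of these two values.
\end{proof}

Thus every connected component of the set of defective cubes has a charge which
does not depend on the column. These charges add up to $1$. So some component
$J$ has positive charge, and hence a defect of sign $+1$ in every column. Let
$G$ be the event that only one component meets all the columns. If another
component $J^{\prime}$ does, then $J\cup J^{\prime}$ is thick. Both $J$ and
$J^{\prime}$ contain one of the $L+1$ cubes of a fixed column, so Theorem
\ref{P} gives
\begin{equation}
1-\mu(G)\leq\Big((L+1)\sum_{n\geq N^{2}}(26^{2}\varepsilon)^{n}\Big)^{2}
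\leq(L+1)^{2}\varepsilon^{N^{2}}. \label{unique}
\end{equation}

In the next three lemmas we assume that $G$ holds, so that $J$ has charge $1$.
A column is \emph{simple} if it contains just one cube of $J$, and its
\emph{height} is then the layer of that cube. This cube is a defect of sign
$+1$, so its bottom face is disordered and its top face is ordered. Its four
lateral neighbours are therefore defective, and belong to $J$. Hence adjacent
simple columns have the same height.

A \emph{ceiling} is a maximal set of simple columns joined by chains of
adjacent simple columns. If $W$ is a connected component of the set of
non-simple columns, we call $\gamma=J\cap W$ a \emph{wall}. We denote by
$W^{+}\supset W$ the set of columns which touch $W$, and put
$\gamma^{+}=J\cap W^{+}$. Note that any union of walls is thick.

\begin{lemma}\label{regular}
If $K$ is a ceiling of height $j$, then $B$ is connected, and $h(M)=j$ for all
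the interior points $M$ of the base of $K$. In particular, $|R(\sigma)|\geq|K|$.
\end{lemma}

\begin{proof}
By (B1), every plaquette of $B$ is a disordered face of a defective cube. By
(B2), the cubes so obtained from one component of $B$ form a connected set
which meets all the columns. So they belong to $J$. The cube of $J$ in a simple
column has only one disordered face, the bottom one. By (B2) every component of
$B$ contains this face, so $B$ is connected. Every column whose base contains
$M$ is in $K$, so the only point of $B$ over $M$ is at height $j$. Finally, the
interior of the base of $K$ is connected.
\end{proof}

\begin{lemma}\label{wall}
For every wall $\gamma$ the set $\gamma^{+}$ is connected, and
$|\gamma^{+}|\leq5|\gamma|$.
\end{lemma}

\begin{proof}
The columns of $W^{+}\setminus W$ are simple, and there are at most
$8|W|\leq4|\gamma|$ of them. This gives the bound.

Let $A$ be a component of $\gamma^{+}$. Any two columns of $W^{+}$ are joined
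by a chain of adjacent columns of $W^{+}$. So by Lemma \ref{charge} the charge
of $A$ is constant on $W^{+}$. If $A=J$, it is $1$. If not, some cube of $A$
touches a cube of $J$ outside $W^{+}$. That cube of $A$ is not in $W$, so its
column is simple, and the charge of $A$ is again $1$. But the charges of the
components of $\gamma^{+}$ add up to $1$, so there is only one component.
\end{proof}

For $0\leq j\leq L$ we put
\[
S_{j}=\sum_{\gamma:\ \gamma^{+}\text{ meets layer }j}\min\{|\gamma|,N\}^{2}.
\]

\begin{lemma}\label{sweep}
Let $a\leq1/2$. If $S_{j}<aN^{2}/2$ for all $j$, then some ceiling has more
than $(1-a)N^{2}$ columns.
\end{lemma}

\begin{proof}
By assumption every wall has $|W|\leq|\gamma|<N$. So the base of $W$ lies in a
square of side $|W|$, which does not wrap around the torus.

The ceilings and the sets $W$ partition the columns into blocks. Let the
\emph{level} of a ceiling be its height, and let the level of $W$ be the lowest
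layer met by $\gamma^{+}$. List the blocks in order of non-decreasing level.
Let $U$ be the union of an initial segment of the list, and let $j$ be the
level of its last block. We claim that
\begin{equation}
\min\{|U|,N^{2}-|U|\}\leq S_{j}. \label{iso}
\end{equation}

Let $\partial U$ be the set of bonds of $\mathbb{T}_{N}$ between $U$ and its
complement. Each of them lies between a ceiling and a set $W$, exactly one of
which is in $U$. So $j$ lies between the levels of these two blocks. The
connected set $\gamma^{+}$ meets the layers at both these levels. Hence it
meets layer $j$, and $\gamma$ is counted in $S_{j}$.

Every site belongs to an even number of bonds of $\partial U$. The bases of the
sets $W$ are disjoint, so the same is true for the part of $\partial U$ in any
one of them. Such a part lies in a square of side $|W|$, and so it is the
boundary of a set of at most $|W|^{2}$ plaquettes. The symmetric difference of
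these sets, over the non-empty parts, has boundary $\partial U$. It is
therefore the base of $U$ or of its complement, which proves (\ref{iso}).

As the segment grows, $|U|$ goes from $0$ to $N^{2}$, and by (\ref{iso}) it
avoids the interval $[aN^{2}/2,\ N^{2}-aN^{2}/2]$. So some block has more than
$(1-a)N^{2}\geq N$ columns. This block must be a ceiling.
\end{proof}

\begin{proposition}\label{giant}
Let $\varepsilon^{1/3}\leq a\leq1/2$, and put
$\delta=2(L+1)^{2}\varepsilon^{aN/8}$. With probability at least $1-\delta$,
the event $G$ holds and some ceiling has more than $(1-a)N^{2}$ columns.
\end{proposition}

\begin{proof}
Fix $j$. Let $\Gamma$ be the family of all non-empty sets $\gamma$ of cubes
which lie in a connected set of at most $5|\gamma|$ cubes meeting layer $j$. It
has at most $N^{2}C^{n}$ members of size $n$, with an absolute constant $C$. By
Lemma \ref{wall} it contains all the walls counted in $S_{j}$. Put
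$t=\frac{1}{2}\ln\frac{1}{\varepsilon}$ and
\[
f(n)=e^{t\min\{n,N\}^{2}/N}-1\leq\frac{tn^{2}}{N}\,\varepsilon^{-n/2}.
\]
On $G$ we have $e^{tS_{j}/N}=\prod(1+f(|\gamma|))$, the product being over
these walls. Expand it. By Theorem \ref{P}, given distinct members of $\Gamma$
are all walls with probability at most $\prod\varepsilon^{|\gamma|}$. Hence
\begin{align*}
\mathbb{E}\left[ \mathbb{I}_{G}\,e^{tS_{j}/N}\right]
& \leq\prod_{\gamma\in\Gamma}\left( 1+f(|\gamma|)\varepsilon^{|\gamma|}\right) \\
& \leq\exp\Big\{tN\sum_{n\geq1}n^{2}(C\sqrt{\varepsilon})^{n}\Big\}\leq e^{taN/4},
\end{align*}
since for large $q$ the last sum is less than $\varepsilon^{1/3}/4$. By
Markov's inequality,
\[
\mu\left( G,\ S_{j}\geq aN^{2}/2\right) \leq e^{-taN/4}=\varepsilon^{aN/8}.
\]
We sum over the $L+1$ values of $j$, add (\ref{unique}), and apply Lemma
\ref{sweep}.
\end{proof}

\textbf{Rigidity.} Take $a=a(q)=(\ln\frac{1}{\varepsilon})^{-1/2}$. For large
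$q$ we have $\varepsilon^{1/3}\leq a\leq1/32$. If $L\leq e^{N}$, then
$2(L+1)^{2}\leq e^{3N}$, and so
\begin{equation}
\delta\leq e^{3N-N/(8a)}\leq e^{-N/(32a)}. \label{delta}
\end{equation}
This vanishes as $N\rightarrow\infty$. Proposition \ref{giant} and Lemma
\ref{regular} give the first claim of Theorem \ref{T}.

\begin{remark}
If $L\leq\exp\{N^{2/3}\}$, then $\delta\rightarrow0$ already for
$a=\varepsilon^{1/3}$. In this range $a(q)$ can thus be taken to decay as a
power of $q$.
\end{remark}

\textbf{Long-range order.} Let $K$ be the ceiling with more than $N^{2}/2$
columns, if $G$ holds and there is one, and let $K=\emptyset$ otherwise. The
reflections preserve $\mu$ and act transitively on the columns. So for every
column $c$
\[
\mu(c\notin K)=1-\frac{\mathbb{E}|K|}{N^{2}}\leq a+\delta.
\]
The points $M^{\prime},M^{\prime\prime}$ belong to the bases of at most eight
columns. If all of these are in $K$, then
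$h(M^{\prime})=h(M^{\prime\prime})<\infty$, by Lemma \ref{regular}. This has
probability at least $1-8(a+\delta)$. By (\ref{delta}) it tends to $1$ as
$q\rightarrow\infty$, uniformly in $N\geq4$.

\medskip

\textbf{The case $N=2$.} This degenerate box, in which $L\leq7$, matters only
for the uniformity in $N$. Its four columns have the same sites, so each layer
is filled by one pattern, and $B$ is a non-empty union of horizontal planes. If
there is only one, $h$ is constant and finite. Otherwise some chaotic layer $j$
has a frustrated layer below it and another one above it.

Fix such patterns in all the layers, in one of at most $4^{96}$ ways. Then
$\mathbf{w}\geq2$, by Lemma \ref{cost}(i), and layer $L$ has an ordered top
face. In (\ref{product}) we bound $M_{j}$, entry by entry, by the matrix of
ones, $q^{4}\varphi_{d}\varphi_{d}^{\top}$. The vector
$\varphi_{d}^{\top}M_{j+1}\cdots M_{L}$ is rotation-invariant, so its entries
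are at most $q^{-1/2}$ times its norm. The factor $\lambda$ of layer $j$ is
thus replaced by $q^{7/2}\leq\lambda u^{-3/2}$. Instead of (\ref{sheet}) we get
\[
\mu(A)\leq4^{192}u^{-(\mathbf{w}-4)/2}u^{-3/2}\leq4^{192}q^{-1/6},
\]
which vanishes as $q\rightarrow\infty$. Theorem \ref{T} is proved.
$\blacksquare$

\section{Conclusions}

In the restricted RP method one has to pay for the interface imposed by the
boundary condition without knowing the free energies of the phases. The
eigenvalue $\lambda$ stands in for them, and Proposition \ref{lower} pays for
the interface once, at all temperatures. The Peierls estimate obtained in this
way concerns thick sets, while that of \cite{SV} is stated for arbitrary
collections of plaquettes. Unions of walls are thick, and the main theorem
requires nothing more.

\begin{thebibliography}{9999}

\bibitem[AGP]{AGP}A. Adhikari, R. Gheissari, R. Peled: On the rigidity of
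sloped height functions in $d\geq3$ and non-crossing surfaces.
arXiv:2609.01499, 2026.

\bibitem[B]{B}M. Biskup: Reflection positivity and phase transitions in lattice
spin models. In: Methods of Contemporary Mathematical Statistical Physics,
Lecture Notes in Math. 1970, Springer, 1--86, 2009.

\bibitem[CK]{CK}J. \v{C}ern\'{y}, R. Koteck\'{y}: Interfaces for random cluster
models. J. Stat. Phys. 111, 73--106, 2003.

\bibitem[D72]{D72}R. L. Dobrushin: Gibbs state describing coexistence of phases
for a three-dimensional Ising model. Theory Probab. Appl. 17, 582--600, 1972.

\bibitem[ES]{ES}A. C. D. van Enter, S. Shlosman: First-order transitions for
$n$-vector models in two and more dimensions: rigorous proof. Phys. Rev. Lett.
89, 285702, 2002.

\bibitem[FILS]{FILS}J. Fr\"{o}hlich, R. Israel, E. H. Lieb, B. Simon: Phase
transitions and reflection positivity. I. Comm. Math. Phys. 62, 1--34, 1978.

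\bibitem[FL]{FL}J. Fr\"{o}hlich, E. H. Lieb: Phase transitions in anisotropic
lattice spin systems. Comm. Math. Phys. 60, 233--267, 1978.

\bibitem[GG]{GG}G. Gielis, G. Grimmett: Rigidity of the interface in
percolation and random-cluster models. J. Stat. Phys. 109, 1--37, 2002.

\bibitem[HKZ]{HKZ}P. Holick\'{y}, R. Koteck\'{y}, M. Zahradn\'{\i}k: Rigid
interfaces for lattice models at low temperatures. J. Stat. Phys. 50,
755--812, 1988.

\bibitem[KS]{KS}R. Koteck\'{y}, S. Shlosman: First-order phase transitions in
large entropy lattice models. Comm. Math. Phys. 83, 493--515, 1982.

\bibitem[SV]{SV}S. Shlosman, Y. Vignaud: Dobrushin interfaces via reflection
positivity. Comm. Math. Phys. 276, 827--861, 2007; arXiv:math-ph/0610060.

\end{thebibliography}
\end{document}
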